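\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\dl}{\underline d}
\newcommand{\du}{\overline d}
\begin{document}

\title{On single trajectories and the continuity of spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fast growth of the exponential sums along a trajectory of an ergodic system is known to limit the H\"older continuity of the spectral measure. This paper proves converses. If the squared sums of typical trajectories are $O(n^{2-\alpha})$ at every frequency of a set, with no uniformity, then the spectral measure on that set is continuous with respect to $\alpha$-dimensional Hausdorff measure. For systems of finite rank, the local dimensions of the measure bound the scaling exponent from both sides at almost every frequency, and one trajectory decides whether the measure is singular. Three examples mark the limits of these results. One is a strictly ergodic white noise of barely superlinear complexity whose periodogram tends to zero.
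\end{abstract}

\section{Introduction}

The power spectrum of an aperiodic sequence $\{a_k\}$ is often probed through the sums $S_n(\lambda)=\sum_{k<n}a_ke^{-2\pi ik\lambda}$. Aubry, Godr\`eche and Luck \cite{AGL87,AGL88} read growth $|S_n(\lambda)|^2\approx n^\gamma$ with $1<\gamma<2$ as a sign of singular continuous spectrum. Hof \cite{Hof97} analysed their method for trajectories of an ergodic system with spectral measure $\mu$. His Theorem~2.1 says that $\mu$ is uniformly $\alpha$-H\"older continuous in an interval if and only if the \emph{mean square} of $S_n(\lambda)$ is $O(n^{2-\alpha})$, uniformly in that interval. For a \emph{single} trajectory he obtained one direction: fast growth excludes H\"older continuity. He also raised the question whether one trajectory can show that $\mu$ has no absolutely continuous part.

The difficulty with the other direction is that a mean square may be produced by rare trajectories. The results we know of exclude this by strong assumptions. Bufetov and Solomyak \cite{BS14,BS20} express the lower local dimension of $\mu$ through a Lyapunov exponent, for substitutions, for $S$-adic systems with good recurrence, and for typical translation flows; see also Forni \cite{For}. For rank one maps, singularity is decided by $L^1$ norms of Riesz products \cite{Bou,AN}. For regular processes, $S_n(\lambda)$ obeys limit theorems at almost every frequency \cite{PW,CMP,Bjo}.

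This paper will show the following.
\begin{itemize}
\item[(i)] In \emph{every} ergodic system, bounds $|S_n(\lambda)|^2=O(n^{2-\alpha})$ along typical trajectories imply that $\mu$ is $\alpha$-continuous (Theorem~\ref{A}). They must hold at every frequency of the set considered, but the constant may depend on the trajectory and on the frequency.
\item[(ii)] For every system of finite rank and every square integrable observable, the exponent of a typical trajectory satisfies
\[
2-\du(\lambda)\le\gamma(\lambda)\le2-\dl(\lambda)\qquad\text{for $\mu$-a.e. }\lambda,
\]
where $\dl,\du$ are the lower and upper local dimensions of $\mu$. Moreover, $\mu$ is singular if and only if $\int|S_n(\lambda)|\,d\lambda=o(\sqrt n)$ almost surely (Theorem~\ref{B}). For such systems this answers Hof's question.
\item[(iii)] In (i), `every frequency' cannot be weakened to `$\mu$-almost every frequency'. In (ii), $\du$ cannot be replaced by $\dl$, and the rank assumption cannot be dropped. The criterion for singularity stated in \cite{Hof97} for uniquely ergodic systems is true for minimal subshifts of linear complexity, but fails under any superlinear bound on the complexity (Theorem~\ref{C}).
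\end{itemize}

Here $\alpha$-continuous means vanishing on the null sets of the Hausdorff measure $\HH^\alpha$. By a theorem of Rogers and Taylor (see \cite{Las}), this is uniform $\alpha$-H\"older continuity after removal of a set of arbitrarily small measure. Thus (i) removes both the ensemble average and the uniformity from the hypothesis of Hof's theorem, at the price of such a set.

Section~2 fixes the notation and recalls the upper bound on $\gamma$. Sections~3, 4 and 5 prove (i), (ii) and (iii). Section~6 applies (ii) to interval exchanges, to sequences of low complexity and to the model of Aubry et al.

\section{Critical exponents of a trajectory}

This section collects what is known. Let $T$ be an invertible ergodic transformation of a standard probability space $(\Omega,\nu)$, and let $\psi\in L^2(\nu)$. Write $e(x)=e^{2\pi ix}$ and $\langle\,\cdot\,\rangle=\int\cdot\,d\nu$. On $\TT=\RR/\ZZ$, $\|x\|$ is the distance to $0$, $|K|$ is Lebesgue measure and $B(\lambda,s)$ is an open ball. The spectral measure $\mu$ is defined by $\int e(n\lambda)\,d\mu=\langle(\psi\circ T^n)\overline\psi\rangle$, and $f$ is the density of its absolutely continuous part. Put
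\[
S_n^\omega(\lambda):=\sum_{k=0}^{n-1}e(-k\lambda)\psi(T^k\omega),\qquad
I_n^\omega:=\tfrac1n|S_n^\omega|^2,\qquad G_n:=\langle I_n\rangle .
\]
The function $I_n^\omega$ is the periodogram. By the spectral theorem,
\begin{equation}\label{fejer}
\langle|S_n(\lambda)|^2\rangle=\int\frac{\sin^2\pi n(x-\lambda)}{\sin^2\pi(x-\lambda)}\,d\mu(x).
\end{equation}
So $G_n$ is the Fej\'er mean of $\mu$, and $G_n\to f$ Lebesgue-a.e.\ \cite[Theorem~III.8.1]{Zyg}. The ergodic theorem, applied to the Fourier coefficients, gives \cite{CKM,Hof97}
\begin{equation}\label{weak}
I_n^\omega(\lambda)\,d\lambda\to\mu\quad\text{weakly, for $\nu$-a.e. }\omega.
\end{equation}

The local dimensions $\dl(\lambda)$ and $\du(\lambda)$ are the lower and upper limits of $\log\mu(B(\lambda,s))/\log s$ as $s\to0$. The differentiation theorem for measures \cite{Mat} gives $\du\le1$ $\mu$-a.e. For $\alpha<2$ let
\begin{align*}
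L_\alpha(\lambda,\omega)&:=\limsup_{n\to\infty}n^{\alpha-2}|S_n^\omega(\lambda)|^2,\\
\gamma(\lambda,\omega)&:=\inf\{a>0:\ |S_n^\omega(\lambda)|^2=O(n^a)\}.
\end{align*}

\begin{proposition}\label{upper}
For every $\lambda$, the quantities $L_\alpha(\lambda,\omega)$, $\gamma(\lambda,\omega)$ and $\liminf I_n^\omega(\lambda)$ are $\nu$-a.e.\ constant. If the first two constants are denoted by $L_\alpha(\lambda)$ and $\gamma(\lambda)$, then $\gamma(\lambda)\le\max\{1,2-\dl(\lambda)\}$.
\end{proposition}
\begin{proof}
All three are invariant, because $S_{n+1}^\omega=\psi(\omega)+e(-\lambda)S_n^{T\omega}$. Let $a>\max\{1,2-\dl(\lambda)\}$. Then $\mu(B(\lambda,s))\le Cs^{2-a}$ for $s\le1$. The kernel in \eqref{fejer} is at most $\min(n^2,\|x-\lambda\|^{-2})$, so summing over dyadic annuli gives $\langle|S_n|^2\rangle\le Cn^a$. An interval $[0,m)$ with $m\le2^k$ is a union of dyadic intervals of distinct lengths. Hence
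\[
\Bigl\langle\max_{m\le2^k}|S_m|^2\Bigr\rangle^{1/2}\le\sum_{j\le k}(2^{k-j}C2^{ja})^{1/2}\le C'2^{ka/2},
\]
and the Borel--Cantelli lemma gives $\gamma(\lambda)\le a$.
\end{proof}

\begin{remark}
This maximal inequality is classical; see \cite{Kac}. We have included it because the proof of Lemma~3.1 in \cite{Hof97} passes to a subsequence and so controls only a lower limit. Note that $L_\alpha(\lambda)$ and $\gamma(\lambda)$ are Borel functions, being integrals of jointly measurable ones.
\end{remark}

\section{Bounds at every frequency}

This section proves a converse that needs nothing beyond ergodicity. The idea is that a stretch of trajectory which meets a certain large set has small sums, while the other stretches see only a part of $\psi$ of small norm.

\begin{theorem}\label{A}
Let $0<\alpha<2$ and let $E\subset\TT$ be a Borel set. Suppose that the set of $\omega$ for which
\[
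|S_n^\omega(\lambda)|^2=O(n^{2-\alpha})\qquad\text{for every }\lambda\in E,
\]
with constants that may depend on $\omega$ and $\lambda$, is not $\nu$-null. Then $\mu(Z)=0$ for every Borel set $Z\subset E$ with $\HH^\alpha(Z)=0$.
\end{theorem}
\begin{proof}
Suppose not. Then there is a compact $K\subset E$ with $\HH^\alpha(K)=0<\mu(K)$. We may assume that $K$ is the support of $\mu|_K$.

For $\omega$ as in the hypothesis, the closed sets
\[
\{\lambda\in K:\ |S_n^\omega(\lambda)|^2\le Cn^{2-\alpha}\text{ for all }n\},\qquad C=1,2,\dots,
\]
cover $K$. By Baire's theorem, one of them contains a nonempty set $F=K\cap J$, where $J$ is an open arc with rational endpoints. There are only countably many pairs $(C,J)$. So for one such pair the set
\[
A:=\{\omega:\ |S_n^\omega(\lambda)|^2\le Cn^{2-\alpha}\text{ for all $n$ and all }\lambda\in F\}
\]
has positive measure; it is measurable by continuity in $\lambda$. Also $\mu(F)>0$.

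Let $A_R$ be the set of $\omega$ such that for every $n\ge R$ there is a $j\in[n,2n]$ with $T^{-j}\omega\in A$. The ergodic theorem gives $\nu(A_R)\to1$. Fix $R$ so large that $\psi':=\psi1_{\Omega\setminus A_R}$ satisfies $\langle|\psi'|^2\rangle<\mu(F)/4$. Denote the sums and the spectral measure of $\psi'$ by $S'_n$ and $\mu'$.

Let $n\ge R$ and $\lambda\in F$. If $T^k\omega\in A_R$ for some $0\le k<n$, then $\omega':=T^{-t}\omega\in A$ for some $1\le t\le2n$. In that case
\[
|S_n^\omega(\lambda)|^2=|S_{t+n}^{\omega'}(\lambda)-S_t^{\omega'}(\lambda)|^2\le36Cn^{2-\alpha}.
\]
If there is no such $k$, the sums of $\psi$ and $\psi'$ along $\omega,\dots,T^{n-1}\omega$ coincide. Therefore
\begin{equation}\label{split}
\langle|S_n(\lambda)|^2\rangle\le36Cn^{2-\alpha}+\langle|S_n'(\lambda)|^2\rangle\qquad(n\ge R,\ \lambda\in F).
\end{equation}
After enlarging the constant, this holds for all $n$. Multiply by $r^n$, sum over $n$, and use \eqref{fejer} and the identity
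\[
\sum_{n\ge1}r^n\frac{\sin^2\pi ny}{\sin^2\pi y}=\frac{r(1+r)}{1-r}\,\frac1{|1-re(y)|^2}.
\]
With $P_r\mu(\lambda):=\int|1-re(x-\lambda)|^{-2}d\mu(x)$ we obtain
\begin{equation}\label{poisson}
P_r\mu(\lambda)\le C'(1-r)^{\alpha-2}+P_r\mu'(\lambda)\qquad(\tfrac12\le r<1,\ \lambda\in F).
\end{equation}

Let $O$ be the union of all open balls $B$ with $\mu'(B)>\frac12\mu(B)$. A compact subset of $O$ is covered by finitely many of them, and we can discard some until no point lies in more than two. Hence $\mu(O)\le4\mu'(\TT)<\mu(F)$, and $F':=F\setminus O$ has positive measure.

The kernel of $P_r$ decreases with $\|x-\lambda\|$, so it is a positive superposition of indicators of balls centred at $\lambda$. Thus $P_r\mu'\le\frac12P_r\mu$ on $F'$, and the last term in \eqref{poisson} can be absorbed. Taking $r=1-s$ gives
\[
\mu(B(\lambda,s))\le64s^2P_r\mu(\lambda)\le128C's^\alpha\qquad(\lambda\in F',\ s\le\tfrac12).
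\]
Since $\HH^\alpha(F')=0$, covering $F'$ by balls centred in $F'$ yields $\mu(F')=0$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $\mu(E)>0$, and let $D$ be the infimum of the Hausdorff dimensions of the Borel subsets of $E$ of positive $\mu$-measure. Then $\sup_{\lambda\in E}\gamma(\lambda,\omega)\ge2-D$ for $\nu$-a.e.\ $\omega$.
\end{corollary}
\begin{proof}
For each rational $\alpha\in(D,2)$ the conclusion of Theorem~\ref{A} fails. So almost surely $L_\alpha(\lambda,\omega)=\infty$ for some $\lambda\in E$.
\end{proof}

\begin{remark}
For $\alpha=1$ the theorem says that $\mu$ is absolutely continuous on $E$ if the periodogram is a bounded sequence at each point of $E$. For $\alpha>1$ the conclusion is $\mu(E)=0$.
\end{remark}

\begin{remark}
If $\mu$ has no atoms in $E$, each $\omega$ may be allowed countably many exceptional frequencies. Indeed, $K$ then has no isolated points, and Baire's theorem applies as before.
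\end{remark}

\begin{remark}
The theorem is not a statement about individual sequences. For $a_k=e(\sqrt k)$, van der Corput's estimate gives $|S_n(\lambda)|^2=O(n^{3/2})$ uniformly in $\lambda$. Yet $a_{k+m}\overline{a_k}\to1$ for every $m$, so the power spectrum is a point mass.
\end{remark}

\section{Bounds at almost every frequency}

This section shows that a weak assumption on the rank allows one to discard null sets of frequencies.

A tower of height $h$ is a sequence of disjoint sets $D,TD,\dots,T^{h-1}D$. Say that $\psi$ has \emph{local rank one} if for every $\epsilon>0$ there is a $\beta>0$ with the following property: there are towers of arbitrarily large height $h$, and numbers $c_k$, such that
\begin{equation}\label{LR}
h\nu(D)\ge\beta,\qquad\sum_{k<h}\int_{T^kD}|\psi-c_k|^2\,d\nu\le\epsilon^2h\nu(D).
\end{equation}
A nonatomic system has rank at most $r$ if every finite partition is approximated arbitrarily well by the levels of $r$ disjoint towers that nearly fill $\Omega$ \cite{Fer97}. Then every $\psi\in L^2$ has local rank one: approximate $\psi$ by a simple function and take the tower of largest measure. The same holds in the systems of local rank one of Ferenczi \cite{Fer84}. Our condition is weaker than his, since $\beta$ may depend on $\epsilon$.

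\begin{theorem}\label{B}
Suppose that $\psi$ has local rank one.

i) For Lebesgue-a.e.\ $\lambda$ and $\nu$-a.e.\ $\omega$,
\[
\liminf_{n\to\infty}I_n^\omega(\lambda)\le f(\lambda)\le\limsup_{n\to\infty}I_n^\omega(\lambda).
\]

ii) The measure $\mu$ is singular if and only if $\int|S_n^\omega(\lambda)|\,d\lambda=o(\sqrt n)$ for $\nu$-a.e.\ $\omega$.

iii) Let $0<\alpha<2$. Then $L_\alpha(\lambda)=\infty$ for $\mu$-a.e.\ $\lambda$ at which $s^{-\alpha}\mu(B(\lambda,s))\to\infty$ as $s\to0$. Consequently,
\begin{equation}\label{two}
2-\du(\lambda)\le\gamma(\lambda)\le2-\dl(\lambda)\qquad\text{for $\mu$-a.e. }\lambda.
\end{equation}
\end{theorem}

The proof rests on two lemmas. The first says that the periodogram is nearly deterministic on sets whose measure stays bounded below. We write $\nu_A$ for $\nu$ conditioned on $A$, and $\|\cdot\|_2$ for the norm in $L^2(\TT)$.

\begin{lemma}\label{det}
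Let $\psi$ have local rank one and let $\epsilon>0$. There is a $\beta'>0$ such that, for infinitely many $h$, there are a set $A$ with $\nu(A)\ge\beta'$ and a function $\varphi\ge0$ on $\TT$ with
$\int\|\sqrt{I_h^\omega}-\varphi\|_2^2\,d\nu_A(\omega)\le\epsilon^2$.
\end{lemma}
\begin{proof}
Use \eqref{LR} with $\epsilon/3$ in place of $\epsilon$. Choose $0<\delta<1$ such that $|\psi|^2$ has integral at most $\beta\epsilon^2/9$ over every set of measure at most $2\delta$. For a tower of height $h\ge1/\delta$ put
\[
t:=\lceil\delta h\rceil,\qquad A:=\bigcup_{j<t}T^jD,\qquad P(\lambda):=\sum_{k<h}c_ke(-k\lambda),\qquad\varphi:=\frac{|P|}{\sqrt h}.
\]
Then $\delta\beta\le\nu(A)\le2\delta$. For $\omega\in D$ and $j<t$, the polynomial $e(-j\lambda)S_h^{T^j\omega}(\lambda)$ is $S_h^\omega(\lambda)$ with $j$ terms removed at the beginning and $j$ terms added at the end. By Parseval's identity,
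\begin{align*}
h\Bigl\|\sqrt{I_h^{T^j\omega}}-\varphi\Bigr\|_2^2\le{}&3\sum_{k<h}|\psi(T^k\omega)-c_k|^2\\
&+3\sum_{k<t}\bigl(|\psi(T^k\omega)|^2+|\psi(T^{h+k}\omega)|^2\bigr).
\end{align*}
Integrate over $D$ and divide by $h\nu(D)$. The result is at most
\[
\frac{\epsilon^2}3+\frac3\beta\Bigl(\int_A|\psi|^2d\nu+\int_{T^hA}|\psi|^2d\nu\Bigr)\le\epsilon^2.
\]
Now average over $j<t$.
\end{proof}

The second lemma turns bounds that hold with high probability, on events depending on the frequency, into a bound on $\mu$.

\begin{lemma}\label{comp}
Let $\psi$ have local rank one. Let $K\subset\TT$ be compact, and let $K_n$ be Borel sets within distance $r_n\to0$ of $K$. Let $b_n\ge0$, and suppose that
\[
\liminf_{n\to\infty}\int_{K_n}G_n\,d\lambda\ge\mu(K),\qquad
\sup_{\lambda\in K_n}\nu\{I_n^\omega(\lambda)>b_n\}\to0.
\]
Then $\mu(K)\le\limsup b_n|K_n|$.
\end{lemma}
\begin{proof}
Put $X_n(\omega):=\int_{K_n}I_n^\omega\,d\lambda$. Applying \eqref{weak} to closed neighbourhoods of $K$ gives $\limsup X_n\le\mu(K)$ a.e. The $X_n$ are uniformly integrable, since $X_n\le n^{-1}\sum_{k<n}|\psi\circ T^k|^2$. Hence $\langle(X_n-\mu(K))_+\rangle\to0$. By assumption $\liminf\langle X_n\rangle\ge\mu(K)$, so
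\begin{equation}\label{Lone}
X_n\to\mu(K)\quad\text{in }L^1(\nu).
\end{equation}

Fix $\epsilon$ and let $h,A,\varphi$ be as in Lemma~\ref{det}. Put
$\Delta(\lambda)^2:=\int|\sqrt{I_h^\omega(\lambda)}-\varphi(\lambda)|^2d\nu_A$, so that $\|\Delta\|_2\le\epsilon$. If $h$ is large, then $\nu_A\{I_h^\omega(\lambda)\le b_h\}\ge\frac12$ for every $\lambda\in K_h$. Therefore $\varphi\le\sqrt{b_h}+\sqrt2\,\Delta$ on $K_h$, and
\[
\Bigl(\int X_h\,d\nu_A\Bigr)^{1/2}\le\|\varphi1_{K_h}\|_2+\epsilon\le\sqrt{b_h|K_h|}+(1+\sqrt2)\epsilon.
\]
Since $\nu(A)\ge\beta'$, the left side tends to $\sqrt{\mu(K)}$ by \eqref{Lone}. Let $h\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
We first observe that if $K$ is compact and carries no singular mass of $\mu$, and $b>0$, then
\begin{equation}\label{ac}
\delta_n:=\int_K\nu\{I_n^\omega(\lambda)>b\}\,d\lambda\to0\quad\text{implies}\quad\int_Kf\,d\lambda\le b|K|.
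\end{equation}
Indeed, let $K_n$ be the part of $K$ where the integrand is at most $\sqrt{\delta_n}$. Then $|K\setminus K_n|\to0$, so $G_n1_{K_n}\to f1_K$ in measure. By Fatou's lemma, Lemma~\ref{comp} applies with $b_n=b$.

\emph{i)} The lower limit is a.e.\ constant in $\omega$, and its mean is at most $f(\lambda)$ by Fatou's lemma. Suppose that the second inequality fails on a set of positive measure. Then there are a $b$ and a compact $K$, with $|K|>0$ and without singular mass, such that $L_1<b<f$ on $K$. Dominated convergence gives $\delta_n\to0$, which contradicts \eqref{ac}.

\emph{ii)} If $\int\sqrt{I_n^\omega}\,d\lambda\to0$ a.e., then $\delta_n\to0$ for every $b>0$ and every $K$. So $f=0$ a.e.\ by \eqref{ac}. Conversely, let $\mu$ be singular, and take a compact $K$ with $\mu(K)=0$ and $|K|>1-\delta$. Apply the Cauchy--Schwarz inequality on $K$ and on its complement. By \eqref{weak}, $\limsup\int\sqrt{I_n^\omega}\,d\lambda\le\sqrt{\delta\mu(\TT)}$ a.e., and $\delta$ is arbitrary.

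\emph{iii)} Suppose that the first assertion fails. By Egorov's theorem there are a constant $C$ and a compact $K$ with $\mu(K)>0$ such that, uniformly for $\lambda\in K$,
\[
n^\alpha\mu(B(\lambda,1/n))\to\infty,\qquad
\nu\Bigl\{\max_{m\le n}|S_m^\omega(\lambda)|^2>Cn^{2-\alpha}\Bigr\}\to0.
\]
Take a maximal $2/n$-separated subset of $K$, and let $N_n$ be its size. The balls of radius $1/n$ around its points are disjoint, so $N_n=o(n^\alpha)$. Choose $1\le M_n\to\infty$ with $M_n/n\to0$ and $M_n^3N_nn^{-\alpha}\to0$.

Let $K_n$ be the closed $M_n/n$-neighbourhood of $K$. Then $|K_n|\le6N_nM_n/n$. The Fej\'er kernel is at most $1/(4n\|y\|^2)$, so
\[
\int_{K_n}G_n\,d\lambda\ge\Bigl(1-\frac1{2M_n}\Bigr)\mu(K).
\]
If $\lambda\in K$ and $\|\lambda'-\lambda\|\le M_n/n$, summation by parts gives
\[
|S_n^\omega(\lambda')|\le(1+2\pi M_n)\max_{m\le n}|S_m^\omega(\lambda)|.
\]
Thus Lemma~\ref{comp} applies with $b_n=64CM_n^2n^{1-\alpha}$. Since $b_n|K_n|\to0$, it gives $\mu(K)=0$, a contradiction.

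If $\du(\lambda)<\alpha$, then $s^{-\alpha}\mu(B(\lambda,s))\to\infty$. Letting $\alpha$ run through the rationals gives the lower bound in \eqref{two}. The upper bound is Proposition~\ref{upper}, because $\dl\le1$ $\mu$-a.e.
\end{proof}

\begin{remark}
By \eqref{two}, $\gamma=2-d$ at $\mu$-a.e.\ frequency where the local dimension $d$ exists. Taking $\alpha=1$ in \emph{iii)} shows that the singular part of $\mu$ is carried by the frequencies at which the periodogram is almost surely unbounded.
\end{remark}

\begin{remark}
Part \emph{ii)} is a form of Bourgain's criterion \cite{Bou} that needs no Riesz product. Its `only if' half holds for all systems and is the affinity argument of \cite{CKM}.
\end{remark}

\section{Trajectories that miss the spectrum}

This section shows by examples that the assumptions above are needed. The complexity $p(n)$ of a subshift is the number of its words of length $n$.

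\begin{theorem}\label{C}
Let $g$ be a positive, nondecreasing, unbounded function. For each of the following statements there is an ergodic system, with $|\psi|=1$, for which it holds.

a) The measure $\mu$ is Lebesgue measure. For every $\lambda$, almost surely $|S_n^\omega(\lambda)|\le g(n)$ for all large $n$.

b) The system is a minimal, uniquely ergodic subshift of $\{\pm1\}^{\ZZ}$ with $p(n)\le ng(n)$ for large $n$, and $\psi(\omega)=\omega_0$. The measure $\mu$ is Lebesgue measure. For every $\lambda$, almost surely $I_n^\omega(\lambda)\to0$.

c) The system has rank at most two. The measure $\mu$ is continuous and is carried by a set of Hausdorff dimension zero. For every $\lambda$, $\gamma(\lambda)\le1$.
\end{theorem}

The examples are extensions of odometers. The first two modify the Rudin--Shapiro constructions of Lebesgue spectrum \cite{MN,Que} by coupling digits that are far apart. The third is a generalized Morse sequence \cite{Kea}.

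Given integers $q_k\ge2$, let $H_k:=q_0\cdots q_{k-1}$. Let $X=\prod_{k\ge0}\{0,\dots,q_k-1\}$, with addition with carry and Haar measure. A \emph{$k$-block} is obtained by fixing the digits in positions $\ge k$; it consists of $H_k$ consecutive points.

Let $\Phi=\sum_k\phi_k$ be a formal sum of real functions on $X$. Each $\phi_k$ depends on finitely many digits, and each digit enters finitely many $\phi_k$. Then $\Phi(x+n)-\Phi(x)$ is a finite sum for a.e.\ $x$. Put
\[
T(x,z):=\bigl(x+1,\;z\,e(\Phi(x+1)-\Phi(x))\bigr),\qquad\psi(x,z):=z.
\]
Here $z=\pm1$ if all $\phi_k$ take values in $\frac12\ZZ$, and otherwise $z$ lies on the unit circle. Let $\nu$ be an ergodic component of the product of the Haar measures. It projects to Haar measure on $X$, since the odometer is uniquely ergodic. The moduli of the sums depend only on $x$, and so do the products that define $\mu$.

\begin{lemma}\label{white}
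Let $\sigma$ be an injection of the nonnegative integers with $\sigma(k)>k$ and $q_k\mid q_{\sigma(k)}$. If $\phi_k(x)=x_kx_{\sigma(k)}/q_k$, then $\mu$ is Lebesgue measure.
\end{lemma}
\begin{proof}
Let $n>0$ and $x'=x+n$. The event that $k$ is the highest position where $x$ and $x'$ differ depends only on $x_0,\dots,x_k$. On this event the digit $x_{\sigma(k)}$ enters $\Phi(x')-\Phi(x)$ only through the term $(x_k'-x_k)x_{\sigma(k)}/q_k$. Averaging $e(\Phi(x')-\Phi(x))$ over this digit gives zero. So the $n$th Fourier coefficient of $\mu$ vanishes.
\end{proof}

We shall use two standard estimates. A geometric sum with ratio $e(\theta)$ and unimodular terms is at most $1/(2\|\theta\|)$. And if $|\zeta_j|=1$, then
\begin{equation}\label{RS}
\Bigl|\sum_{y\in\{0,1\}^\ell}(-1)^{y_1y_2+\dots+y_{\ell-1}y_\ell}\zeta_1^{y_1}\cdots\zeta_\ell^{y_\ell}\Bigr|\le2^{(\ell+1)/2}.
\end{equation}
This is the Rudin--Shapiro bound \cite{Rud}. The sum is a matrix element, between two vectors $(1,1)$, of a product of diagonal unitaries and $\ell-1$ Hadamard matrices of norm $\sqrt2$.

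\begin{proof}[Proof of a)]
Take $\sigma(k)=k+2$ in Lemma~\ref{white}. Choose the $q_k$ successively as powers of two, so large that $q_k\ge2^kq_{k-1}$ and $g(H_k)\ge2k^4H_{k-1}^2$ for $k\ge1$.

Fix $\lambda$, and let $k\ge3$. On a $(k+1)$-block the digits $y_{k+1},y_{k+2}$ are constant. Call the block good if, for $j=k-1$ and $j=k$,
\[
\operatorname{dist}\bigl(y_{j+2}/q_j-H_j\lambda,\ q_{j-2}^{-1}\ZZ\bigr)\ge\frac1{k^2q_{j-2}}.
\]
Modulo one, $x_{j+2}/q_j$ is uniformly distributed on the multiples of $1/q_j$. So each of these conditions fails for the block of $x$ with probability at most $2/k^2+q_{j-2}/q_j$. This is summable. Hence, almost surely, the $(k+1)$-blocks containing $x$ and $x+H_{k+1}$ are good for all large $k$.

If $H_k\le n<H_{k+1}$, the segment $x,\dots,x+n-1$ lies in these two blocks. Consider one of them, and fix the digits below position $k-1$, which can be done in $H_{k-1}$ ways. The summand is then a unimodular constant times $e(\theta_{k-1}y_{k-1}+\theta_ky_k)$, where
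\[
\theta_j=y_{j-2}/q_{j-2}+y_{j+2}/q_j-H_j\lambda,\qquad\|\theta_j\|\ge\frac1{k^2q_{j-2}}.
\]
The pairs $(y_{k-1},y_k)$ that occur form at most three rectangles. On each rectangle the sum is a product of two geometric sums. Therefore
\[
|S_n^\omega(\lambda)|\le6H_{k-1}\cdot\tfrac14k^4q_{k-3}q_{k-2}\le2k^4H_{k-1}^2\le g(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of b)]
Take all $q_k=2$, and let $c:=0.99$. Put $m_0:=0$ and $M_i:=1+m_1+\dots+m_i$. Choose $m_1,m_2,\dots$ successively with $2^{M_{i-1}/2}c^{m_i}\le2^{-i}$. Then choose integers $a_i\ge1$, with $b_i:=a_i+m_i$, such that
\[
a_{i+1}>b_i+m_{i-1},\qquad a_{i+1}\ge2M_i,\qquad g(2^{a_i})\ge8\cdot4^{M_i}.
\]
The intervals of positions $F_i:=[a_i,b_i)$ and $F_i':=[b_{i+1},b_{i+1}+m_i)$ are all disjoint. Let $R$ be the set of positions outside the $F_i$. Let $\sigma$ map $F_i$ increasingly onto $F_i'$, and $R$ increasingly onto $R\setminus(\{0\}\cup\bigcup F_i')$. Lemma~\ref{white} applies, so $\mu$ is Lebesgue measure. The positions split into chains $k,\sigma(k),\sigma^2(k),\dots$, which start at $0$ and at the points of the $F_i$.

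\emph{The periodogram.} Fix $\lambda$ and $i$. For $k\in F_i\cup F_{i+1}$ put
\[
Y_k:=2^{-1/2}\bigl|1+(-1)^{x_{\sigma(k)}}e(-2^k\lambda)\bigr|.
\]
These variables are independent, and they are constant on $b_{i+1}$-blocks. Their means satisfy $\langle Y_k\rangle^2=\frac12(1+|\sin2^{k+1}\pi\lambda|)$. Two consecutive sines of this form cannot both exceed $\sqrt3/2$ in modulus. Hence $\langle Y_k\rangle\le1$, and $\langle Y_k\rangle\langle Y_{k+1}\rangle\le\frac12(2+\sqrt3)^{1/2}<c^2$. If $w_t$ is the product of the first $t$ of the $Y_k$, it follows that $\langle w_t\rangle\le2c^t$.

The sum over a $j$-block with $j\le b_{i+1}$ factorizes over the chains. A chain starting at $k\in F_i\cup F_{i+1}$, with $k<j$, has no other position below $j$, and its factor has modulus $\sqrt2\,Y_k$. At most $M_{i-1}$ other chains meet $[0,j)$, and \eqref{RS} applies to them. So the sum has modulus at most
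\[
2^{(j+M_{i-1})/2}w_{t(j)},\qquad t(j):=\#\{k\in F_i\cup F_{i+1}:\ k<j\}.
\]

Let $2^{b_i}<n\le2^{b_{i+1}}$. The segment $x,\dots,x+n-1$ is a disjoint union of $j$-blocks with $2^j\le n$, at most two for each $j$. They lie in the $b_{i+1}$-blocks of $x$ and of $x+2^{b_{i+1}}$. Treating $j\le b_i$ and $j>b_i$ separately gives
\[
\sqrt{I_n^\omega(\lambda)}\le2\cdot2^{M_{i-1}/2}\bigl(W(x)+W(x+2^{b_{i+1}})\bigr),
\]
where
\[
W:=\sum_{j\le b_i}2^{(j-b_i)/2}w_{t(j)}+4\sum_{t=m_i}^{m_i+m_{i+1}}w_t.
\]
The bound does not depend on $n$. Since $t(b_i-s)\ge m_i-s$ and $c>2^{-1/2}$, we have $\langle W\rangle\le Cc^{m_i}$ with an absolute constant $C$. The maximum of $\sqrt{I_n^\omega(\lambda)}$ over this range of $n$ thus has mean $O(2^{-i})$. Summing over $i$ shows that $I_n^\omega(\lambda)\to0$ almost surely.

\emph{The subshift.} Pass to the support of the law of $(\psi(T^n\omega))_{n\in\ZZ}$. The word read along a $j$-block is determined by its first letter and by the digits $y_{\sigma(k)}$ with $k<j\le\sigma(k)$. Call these data the type of the block. There is one such digit for each chain that meets $[0,j)$. So for $a_i<j\le a_{i+1}$ there are at most $2^{M_i+1}$ types. A word of length $n\in(2^{j-1},2^j]$ lies in two consecutive $j$-blocks. Hence
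\[
p(n)\le2^j4^{M_i+1}\le8\cdot4^{M_i}n\le ng(n).
\]

Now fix $j$ and take $J=a_{i+1}$ large. The $j$-blocks inside a $J$-block are indexed by $y_j,\dots,y_{J-1}$. The type consists of some of these digits and of the letter $\pm(-1)^{\sum_{j\le k<J}y_ky_{\sigma(k)}}$. Consider the mean, over the $J$-block, of a nontrivial character of the type. It is zero if the character does not involve the letter. Otherwise \eqref{RS} bounds it by $2^{(M_i+j-J)/2}$, which tends to zero as $i\to\infty$.

So the types are asymptotically equidistributed, uniformly over all $J$-blocks. Occurrences of a word of length $\ell$ that straddle two $j$-blocks have frequency at most $\ell2^{-j}$. It follows that all word frequencies converge uniformly, which is unique ergodicity. Since the invariant measure has full support, the subshift is minimal.
\end{proof}

\begin{proof}[Proof of c)]
Let $\rho(v)=\pm1$ be the Rudin--Shapiro sequence. By \eqref{RS} and dyadic decomposition, $|\sum_{v\in J}\rho(v)e(v\theta)|\le C\sqrt{\#J}$ for every interval $J$ and every $\theta$. Define successively
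\begin{gather*}
r_k:=(k+2)^2,\qquad P_k:=2^{r_k}H_k,\qquad N_k:=P_k^{3k+1},\\
Q_k:=(2^{r_{k+1}}H_kN_kr_k)^{k+1},\qquad q_k:=N_kQ_kr_k.
\end{gather*}
Write the digit $x_k$ as $u+N_kv+N_kQ_kt$, with $0\le u<N_k$, $0\le v<Q_k$ and $0\le t<r_k$. Put
\[
e(\phi_k(x)):=(-1)^{\lfloor u/2^t\rfloor}\rho(v).
\]
The levels of the two towers of height $H_k$ over $\{x_0=\dots=x_{k-1}=0,\ z=\pm1\}$ are the sets on which $z$ and the first $k$ digits are fixed. So the rank is at most two.

Adding $P_k$ to $x$ increases $u$ by $2^{r_k}$. This leaves $\Phi$ unchanged modulo one unless a carry occurs, which has probability $2^{r_k}/N_k$. Hence $\int|e(P_k\lambda)-1|^2d\mu\le4P_k^{-3k}$, and so $\mu\{\|P_k\lambda\|>P_k^{-k}\}\le P_k^{-k}$. Therefore $\mu$ is carried by the set of $\lambda$ with $\|P_k\lambda\|\le P_k^{-k}$ for all large $k$. This set has dimension zero.

Let $V_k$ be the largest modulus of the sum over a segment inside a $k$-block, at any frequency. Summing over $v$ first gives
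\[
V_{k+1}\le CH_kN_kr_k\sqrt{Q_k}\le H_{k+1}^{1/2+o(1)}.
\]
By \eqref{fejer}, $\mu(\{\lambda\})\le(2V_k/H_k)^2\to0$, so $\mu$ is continuous.

Fix $\lambda$ and put $\theta:=H_k\lambda$. Call $t<r_k$ resonant if $\|2^t\theta-\frac12\|<2^{-r_k-1}$. In that case $\|2^{t'}\theta\|<\frac14$ for $t<t'<r_k$, so at most one $t$ is resonant. If $t$ is not resonant, splitting into residue classes modulo $2^t$ gives
\[
\Bigl|\sum_{u\in J}(-1)^{\lfloor u/2^t\rfloor}e(-u\theta)\Bigr|\le4^{r_k}\quad\text{for every interval }J.
\]
Almost surely, for all large $k$, the digit $x_k$ has a nonresonant $t$ and has $v<Q_k-Q_k/r_k$, because this fails with probability at most $2/r_k$.

For $H_k\le n\le H_{k+1}/r_k^2$, the value of $t$ and the higher digits are then constant along $x,\dots,x+n-1$. This segment consists of at most two partial $k$-blocks and a run of complete ones. The sum over the run is the product of a sum over one $k$-block and a sum over pairs $(u,v)$. These pairs form at most three rectangles, each with at most $n/H_k$ values of $v$. Since $4^{r_k}=H_k^{o(1)}$,
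\[
|S_n^\omega(\lambda)|\le C4^{r_k}V_k\sqrt{n/H_k}\le n^{1/2+o(1)}.
\]
For $H_{k+1}/r_k^2<n<H_{k+1}$ we have $|S_n^\omega(\lambda)|\le2V_{k+1}\le n^{1/2+o(1)}$. Hence $\gamma(\lambda)\le1$.
\end{proof}

\begin{remark}
In \emph{a)} with $g(n)=\log(n+2)$, we have $\gamma(\lambda)=0$ for all $\lambda$, although $\langle|S_n(\lambda)|^2\rangle=n$. So the lower bound in \eqref{two} can fail by a full unit without an assumption on the rank.
\end{remark}

\begin{remark}\label{claim}
It is stated after Lemma~4.4 in \cite{Hof97} that, for a continuous $\psi$ on a uniquely ergodic system, an a.e.\ limit of the periodogram must equal the density of $\mu$. By Fubini's theorem, almost every trajectory in \emph{b)} is a counterexample: the limit is $0$ and the density is $1$. Theorem~\ref{B}\,\emph{i)} shows that the statement is true for almost every trajectory when $\psi$ has local rank one.
\end{remark}

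\begin{remark}
In \emph{c)}, $\dl=0$ $\mu$-a.e., while \eqref{two} gives $\gamma=1$ $\mu$-a.e. So $\du$ cannot be replaced by $\dl$ in \eqref{two}. For the same reason, Theorem~\ref{A} fails for each $\alpha\in(0,1)$ if its hypothesis is required only at $\mu$-a.e.\ frequency.
\end{remark}

\section{Applications}

\subsection{Interval exchanges and sequences of low complexity}

Every ergodic interval exchange has finite rank \cite{Fer97}. An infinite minimal subshift with $\liminf p(n)/n<\infty$ has finite topological rank \cite{DDMP}, and hence finite rank for each ergodic measure. Theorem~\ref{B} therefore holds for all these systems and all $\psi\in L^2$. The formula of \cite{BS20} is more precise where it applies, since it is an equality at individual frequencies. But \eqref{two} needs no Diophantine or recurrence condition and no regularity of $\psi$, and Theorem~\ref{C}\,\emph{c)} shows that $\gamma=2-\dl$ is false for finite rank in general.

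There is also a sharp threshold. Consider the rule that $\mu$ is singular whenever the periodogram of a typical trajectory tends to zero a.e. It is valid for all minimal subshifts with $p(n)=O(n)$. By Theorem~\ref{C}\,\emph{b)}, it fails in the class $p(n)=O(ng(n))$ for every $g\uparrow\infty$.

\subsection{The model of Aubry, Godr\`eche and Luck}

Let $\kappa$ be irrational, $0<\ell<1$ and $\xi>0$. Let $T_t$ be the flow under the function $1+\xi1_{[0,\ell)}$ over the rotation by $\kappa$, with normalized Lebesgue measure. The times at which the orbit of $\omega$ crosses the base form the set $\Lambda_\omega$ of atomic positions studied in \cite{AGL87,AGL88,Hof96}. Put
\[
F_L^\omega(q):=\sum_{x\in\Lambda_\omega\cap[0,L)}e(-qx).
\]
The structure factor $\mathcal S$ is the vague limit of $L^{-1}|F_L^\omega(q)|^2dq$. Let $\eta(q,\omega)$ be the infimum of the $a>0$ with $F_L^\omega(q)=O(L^a)$. In \cite{Hof97}, $2-2\eta$ is shown to be an upper bound for the H\"older exponent of $\mathcal S$. We can now bound it from both sides.

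\begin{corollary}
For all $\kappa,\ell,\xi$, for $\mathcal S$-a.e.\ $q$ and almost every $\omega$, the number $2-2\eta(q,\omega)$ lies between the lower and the upper local dimension of $\mathcal S$ at $q$.
\end{corollary}
\begin{proof}
Choose $0<\tau<1$ such that $T:=T_\tau$ is ergodic; this excludes only countably many $\tau$. Let $\phi$ be a Schwartz function whose Fourier transform is supported in $|q|<1/(2\tau)$ and equals $1$ for $|q|\le1/(4\tau)$. Put $\psi(\omega):=\tau\sum_{x\in\Lambda_\omega}\phi(-x)$.

For $|q|\le1/(4\tau)$, Poisson summation gives $\tau\sum_{k\in\ZZ}\phi(k\tau-x)e(-k\tau q)=e(-qx)$. The points of $\Lambda_\omega$ are at least one apart and $\phi$ decays rapidly, so
\[
S_n^\omega(\tau q)=F_{n\tau}^\omega(q)+O(1)
\]
uniformly. Thus $\gamma(\tau q,\omega)=2\eta(q,\omega)$. By \eqref{weak}, $\mu$ coincides on $(-\frac14,\frac14)$ with the image of $\tau^2\mathcal S$ under $q\mapsto\tau q$.

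It remains to check \eqref{LR}. Let $h'<h$ be consecutive continued fraction denominators of $\kappa$. An interval of length $\|h'\kappa\|>1/(2h)$ has $h$ disjoint successive images under the rotation. The two jumps of the roof cut it into at most three subintervals, on each of which the first $h$ values of the roof are constant. Let $J$ be the longest of them. For $0<\delta<\tau$ put $D:=\{T_s\theta:\ \theta\in J,\ 0\le s<\delta\}$.

The sets $T^kD$, $k<\lfloor h/\tau\rfloor$, form a tower whose measure is at least a fixed multiple of $\delta$. For points of one level, the sets $\Lambda_\omega$ agree up to a shift smaller than $\delta$, as far as the ends of the tower. So the oscillation of $\psi$ on a level is $O(\delta)$, plus a term that tends to zero with the distance of the level from the ends. Taking $\delta$ small and then $h$ large gives \eqref{LR}. Now apply \eqref{two}, and let $\tau\to0$ along a sequence.
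\end{proof}

\end{document}
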